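\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{An elementary proof of the reduction theorem\\
for reaction networks with non-interacting species}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Feliu, Lax, Walcher and Wiuf studied differential equations that are linear in
the variables to be eliminated. They determined when such an equation has a
Tikhonov-Fenichel reduction, and when this coincides with the quasi-steady state
(QSS) reduction. We give a short, self-contained proof of their theorem that
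needs no invariant manifold theory. The slow variables are obtained as limits of
the fast flow, and they are differentiable because the variational equation of
the fast system is again a system of the same type. The two reduced vector
fields then differ by a single matrix factor, from which the agreement criterion
can be read off. We also prove the graphical criteria for reaction networks
directly.
\end{abstract}

\section{Introduction}

There are two familiar ways to remove fast variables from a model of a reaction
network. The QSS method sets their derivatives to zero and solves for them.
Singular perturbation theory, due to Tikhonov \cite{tikh} and Fenichel
\cite{fenichel}, finds the limit of the solutions as a small parameter tends to
zero. The results need not coincide. Goeke, Walcher and Zerz \cite{gwz} compared
them in general, and proved agreement when the critical manifold is a coordinate
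subspace.

Feliu, Lax, Walcher and Wiuf \cite{flww} settled the question for systems that
are linear in the eliminated variables. Their main result gives a criterion for
the existence of a Tikhonov-Fenichel reduction, a formula for it, and a
criterion for agreement with QSS (Lemma~1 and Propositions~2 and~5 of the 2019
arXiv version, whose numbering we follow). For networks with non-interacting
species they deduce conditions on a graph, and a choice of parameters for which
the reductions agree (Lemmas~11 and~12, Corollary~13). We prove these statements
as Theorems~\ref{thm:main} and~\ref{thm:network} below.

The proof in \cite{flww} applies the coordinate-free reduction theorem of Goeke
and Walcher \cite{gw}, expands the QSS equation in a geometric series, and
compares the two formulas. The theorem of \cite{gw} in turn needs coordinates
that separate slow from fast variables. These come from Fenichel's theory
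\cite[Lemma~5.3]{fenichel} or, for analytic systems, from Noethen and Walcher
\cite{nw}; see the account in \cite{lsw}. The shortest published route to the
reduced equation that we know is due to Feliu, Kruff and Walcher
\cite[Theorem~1(d)]{fkw}. Our equation \eqref{eq:Jq} is a special case of their
formula, but their proof also starts from \cite{gw}. The network results of
\cite{flww} use, in addition, the spectral theory of compartmental matrices and
results from \cite{fw,swf} based on the Matrix-Tree theorem.

None of these results is used here. Lemma~\ref{lem:limit} constructs the slow
variables from one exponential estimate and an induction. After that, each part
of the theorem takes a few lines of linear algebra. We assume only the inverse
and implicit function theorems, differentiable dependence on initial values, and
Gronwall's inequality. The convergence statement usually quoted from Tikhonov is
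proved in the Appendix.

The simplification lies in the way the argument is assembled, and its
ingredients have precedents. The limit map of a flow was studied by Falconer
\cite{falconer} and used for reduction by Katzenberger \cite{katz}. Induction
through the tangent flow is a known way to gain derivatives; see for instance
Abbondandolo and Majer \cite{am}. Matrix or scalar factors that correct a QSS
equation appear in the rapid buffering approximation \cite{wk} and in
\cite{bvth}. In Section~\ref{sec:crn} we use Doeblin's contraction argument for
Markov chains, and the diagram method of King and Altman \cite{ka} and Hill
\cite{hill}.

\section{Linear elimination and reduction}

\subsection{The general setting}

Consider the system
\begin{equation}\label{eq:sys}
\dot x=a(x,\eps)+A(x,\eps)z,\qquad \dot z=b(x,\eps)+B(x,\eps)z,
\qquad x\in\R^n,\ z\in\R^p,
\end{equation}
where $\eps\ge0$ parameterizes a curve in some parameter space. The coefficients
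are of class $C^r$ for a fixed integer $r\ge4$. We write
$a=a_0+\eps a_1+O(\eps^2)$, and likewise for $A,b,B$. The QSS reduction of
\eqref{eq:sys} is the equation $\dot x=a-AB^{-1}b$. As in \cite{flww}, we impose
two conditions.

\medskip
\noindent{\bf Blanket conditions.}
\begin{enumerate}[(i)]
\item $B_0$ is invertible on a non-empty open set $\Omega\subseteq\R^n$.
\item $a_0-A_0B_0^{-1}b_0=0$ on $\Omega$.
\end{enumerate}

Put
\[
w=B_0^{-1}b_0,\qquad u=z+w(x),\qquad \Delta=B_0+Dw\,A_0 .
\]
For $\eps=0$, system \eqref{eq:sys} reads $\dot x=A_0u$, $\dot z=B_0u$. In the
coordinates $(x,u)$ this is the \emph{fast system}
\begin{equation}\label{eq:fast}
\dot x=A_0(x)u,\qquad \dot u=\Delta(x)u.
\end{equation}
Its stationary points form the critical manifold $Y=\{u=0\}$. On $Y$, the right
hand side of \eqref{eq:sys} equals $\eps(h_1,h_2)+O(\eps^2)$, where
\[
h_1=a_1-A_1w,\qquad h_2=b_1-B_1w.
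\]

A matrix is \emph{Hurwitz} if all its eigenvalues have negative real part.
System \eqref{eq:sys} has a (linearly attractive) \emph{Tikhonov-Fenichel
reduction at} $x_0\in\Omega$ if, near the point $(x_0,-w(x_0))$, there are $C^2$
coordinates $(y,v)\in\R^n\times\R^p$, independent of $\eps$, in which it has the
standard form
\begin{equation}\label{eq:standard}
\dot y=\eps\,g(y,v,\eps),\qquad \dot v=F(y,v,\eps),
\end{equation}
with $D_vF$ Hurwitz at that point for $\eps=0$. Then $Y$ is locally given by
$F(y,v,0)=0$, so $y$ is a coordinate on $Y$. The \emph{reduced system} is the
equation $dy/d\tau=g(y,v,0)$ on $Y$, in slow time $\tau=\eps t$.

\subsection{The fast system}

The slow variables will be supplied by the following lemma.

\begin{lemma}\label{lem:limit}
Let $k\ge0$. Consider any system of the form \eqref{eq:fast}, in any dimensions,
with $A_0$ and $\Delta$ of class $C^{k+1}$ and $\Delta(x_0)$ Hurwitz. For initial
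values in some neighborhood of $(x_0,0)$, the solution exists for all $t\ge0$,
and $x(t)$ converges uniformly, as $t\to\infty$, to a $C^k$ function $\Psi$ of
the initial value.
\end{lemma}

\begin{proof}
Let $k=0$. Give $\R^p$ the inner product
$\langle u,v\rangle=\int_0^\infty e^{s\Delta(x_0)}u\cdot e^{s\Delta(x_0)}v\,ds$,
for which $\langle\Delta(x_0)u,u\rangle=-\frac12u\cdot u$. By continuity there
are $c,\rho,K>0$ such that
\begin{equation}\label{eq:lyap}
\langle\Delta(x)u,u\rangle\le-c|u|^2\quad\text{and}\quad |A_0(x)u|\le K|u|
\qquad\text{for }|x-x_0|\le2\rho .
\end{equation}
While $x(t)$ is in this ball, $|u(t)|\le e^{-ct}|u(0)|$ and
$|\dot x(t)|\le Ke^{-ct}|u(0)|$. If $|x(0)-x_0|<\rho$ and $|u(0)|<c\rho/K$, then
$x(t)$ travels a total distance less than $\rho$. Hence it never leaves the
ball, and it has a limit $\Psi$ with $|x(t)-\Psi|\le\rho e^{-ct}$. As a uniform
limit of continuous functions, $\Psi$ is continuous.

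Let $k\ge1$. Together with its variational equation, \eqref{eq:fast} reads
\[
\frac{d}{dt}\begin{pmatrix}x\\ \xi\end{pmatrix}
=\begin{pmatrix}A_0&0\\ \partial_\xi A_0&A_0\end{pmatrix}
 \begin{pmatrix}u\\ \eta\end{pmatrix},\qquad
\frac{d}{dt}\begin{pmatrix}u\\ \eta\end{pmatrix}
=\begin{pmatrix}\Delta&0\\ \partial_\xi\Delta&\Delta\end{pmatrix}
 \begin{pmatrix}u\\ \eta\end{pmatrix},
\]
where $\partial_\xi$ is the derivative at $x$ in the direction $\xi$. This is
again a system of the form \eqref{eq:fast}. Its matrices are $C^k$ functions of
$(x,\xi)$, and the second one is Hurwitz at $(x_0,0)$. By induction, $\xi(t)$
converges uniformly to a $C^{k-1}$ function of the initial value, for
$(x,\xi,u,\eta)(0)$ near $(x_0,0,0,0)$. Take for $(\xi,\eta)(0)$ a small fixed
multiple of a standard basis vector. Then $\xi(t)$ is the same multiple of the
corresponding partial derivative of $x(t)$ with respect to $(x(0),u(0))$. Thus
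all first partial derivatives of $x(t)$ converge uniformly to $C^{k-1}$
functions near $(x_0,0)$, and $\Psi$ is $C^k$ there.
\end{proof}

\subsection{The two reductions}

Define
\[
R=A_0B_0^{-1},\qquad J=I_n+R\,Dw,\qquad q=h_1-Rh_2 .
\]

\begin{theorem}\label{thm:main}
Assume the blanket conditions, and let $x_0\in\Omega$.
\begin{enumerate}[(a)]
\item A Tikhonov-Fenichel reduction at $x_0$ exists if and only if $\Delta(x_0)$
is Hurwitz.
\item In slow time, the QSS reduction is $dx/d\tau=q+O(\eps)$.
\item If $\Delta(x_0)$ is Hurwitz, then $J$ is invertible near $x_0$, and the
reduced system is
\begin{equation}\label{eq:Jq}
J\,\frac{dx}{d\tau}=q,\qquad z=-w(x).
\end{equation}
Explicitly, $dx/d\tau=f:=(I_n-A_0\Delta^{-1}Dw)\,h_1-A_0\Delta^{-1}h_2$.
\item In that case the two reductions agree, that is $f=q$, if and only if
$R\,Dw\,q=0$. An equivalent condition is $A_0\Delta^{-1}Dw\,q=0$.
\end{enumerate}
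\end{theorem}

\begin{proof}
(a) Let $\Delta(x_0)$ be Hurwitz, and take $\Psi$ from Lemma~\ref{lem:limit}
with $k=r-2$. Since $\Psi(x,0)=x$, the functions $y=\Psi(x,u)$ and $v=u$ are
local coordinates. Being a limit along trajectories, $y$ is a first integral of
\eqref{eq:fast}. So $\dot y$ vanishes for $\eps=0$, and \eqref{eq:sys} takes the
form \eqref{eq:standard} with $g,F$ of class $C^1$. Moreover
$F=\Delta(x)u$ for $\eps=0$, hence $D_vF=\Delta$ on $Y$.

Conversely, given \eqref{eq:standard}, the Jacobian of the fast system at
$(x_0,-w(x_0))$ is represented in the coordinates $(x,u)$ and $(y,v)$ by
\[
\begin{pmatrix}0&A_0\\0&\Delta\end{pmatrix}\qquad\text{and}\qquad
\begin{pmatrix}0&0\\ D_yF&D_vF\end{pmatrix}.
\]
At a stationary point these matrices are similar, so $\Delta(x_0)$ has the same
eigenvalues as $D_vF$.

(b) For every $z$ one has $a-AB^{-1}b=(a+Az)-AB^{-1}(b+Bz)$. For $z=-w(x)$ the
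right hand side is $\eps(h_1-Rh_2)+O(\eps^2)$.

(c) Let $y(x,z)$ be the slow variables of any standard form, with partial
derivatives $y_x,y_z$. They are first integrals of the fast system, so
$(y_xA_0+y_zB_0)u=0$. Differentiating with respect to $z$ at $u=0$ gives
\[
Dy=y_x\,\big(I_n\quad -R\big)\qquad\text{on }Y.
\]
Since $Dy$ has rank $n$, the matrix $y_x$ is invertible. On $Y$ we get
$g(y,v,0)=y_x(h_1-Rh_2)=y_xq$, whereas $dy/d\tau=y_xJ\,dx/d\tau$ along any curve
$(x(\tau),-w(x(\tau)))$. Cancelling $y_x$ yields \eqref{eq:Jq}.

The definitions give $JA_0=R\Delta$, hence
$J(I_n-A_0\Delta^{-1}Dw)=J-R\,Dw=I_n$. Therefore
\begin{equation}\label{eq:inverse}
J^{-1}=I_n-A_0\Delta^{-1}Dw,\qquad J^{-1}R=A_0\Delta^{-1},
\end{equation}
and $J^{-1}q=f$.

(d) Since $f=J^{-1}q$, each of the equations $Jq=q$ and $J^{-1}q=q$ is
equivalent to $f=q$. By the definition of $J$ and by \eqref{eq:inverse}, these
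are the two stated conditions.
\end{proof}

\begin{remark}
The formulas in \cite{flww} are written with $M=\Delta B_0^{-1}$, so that
$A_0B_0^{-1}M^{-1}=A_0\Delta^{-1}$. With this substitution, $f$ is the vector
field of their Proposition~2, $(f,-Dw\,f)$ is the projected vector field of
their Lemma~1(c), and the second condition in (d) is that of their
Proposition~5(b). The first condition in (d) has the advantage of not involving
$\Delta^{-1}$. For $n=p=1$, equation \eqref{eq:Jq} gives
$f=B_0q/(B_0+w'A_0)$. For constant $w$ it gives $f=q$. These are their
Propositions~3 and~4 and Corollary~6.
\end{remark}

\section{Application to reaction networks}\label{sec:crn}

\subsection{The non-interacting graph}

Consider a network with species $X_1,\dots,X_n,Z_1,\dots,Z_P$ and concentrations
$(x,z)$. The $Z_j$ are \emph{non-interacting} if each side of each reaction
contains at most one molecule of these species. In that case, form a directed
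graph $\mG$ on the nodes $1,\dots,P,*$. Each reaction $e$ is an edge from $s(e)$
to $t(e)$, the indices of the non-interacting species in its reactant and its
product, with $*$ standing for ``none''. Loops and parallel edges are allowed.
This is the graph of \cite{swf,flww}, except that we keep the reactions
involving no $Z_j$, as loops at $*$.

Put $z_*=1$. We assume that $e$ has the rate $\ell_e(x,\kappa)\,z_{s(e)}$, where
the \emph{label} $\ell_e$ is $C^r$, depends on parameters $\kappa$, and is
non-negative for $x\ge0$. If $\xi_e\in\R^n$ is the net production of
$X_1,\dots,X_n$ in $e$, then
\begin{equation}\label{eq:crn}
\dot x=\sum_e\ell_ez_{s(e)}\,\xi_e,\qquad
\dot z_j=\sum_{t(e)=j}\ell_ez_{s(e)}-\sum_{s(e)=j}\ell_ez_{s(e)}
\quad(1\le j\le P).
\end{equation}
Let $\mG^0,\dots,\mG^d$ be the connected components of $\mG$, with $*\in\mG^0$.
For $i\ge1$ the sum $\alpha_i=\sum_{j\in\mG^i}z_j$ is conserved. We use it to
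eliminate one variable of $\mG^i$, and let $(\kappa,\alpha)$ follow a $C^r$
curve starting at $(\widehat\kappa,\widehat\alpha)$. This gives a system
\eqref{eq:sys} with $p=P-d$. From now on labels are evaluated at
$\widehat\kappa$, and $\widehat\alpha_0:=1$.

The label $\ell(\gamma)$ of a subgraph $\gamma$ is the product of its edge
labels. A \emph{spanning tree rooted at $j$} is a subgraph of the component of
$j$, without cycles, in which $j$ has no outgoing edge and every other node of
the component has exactly one. Let $\theta_j$ be the sum of the labels of these
trees, and set
\[
\Theta_0=\theta_*,\qquad \Theta_i=\sum_{j\in\mG^i}\theta_j\quad(i\ge1).
\]
For $x\ge0$, one has $\theta_j>0$ exactly when every node of the component can
reach $j$ along edges with positive label. (To get a tree, choose at each other
node the first edge of a shortest such path.)

\begin{lemma}\label{lem:trees}
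For $x\ge0$ the following are equivalent:
{\rm(1)} $B_0(x)$ is invertible;
{\rm(2)} $\Theta_i(x)>0$ for $i=0,\dots,d$;
{\rm(3)} $B_0(x)$ is Hurwitz.
\end{lemma}

\begin{proof}
Ignore the edges with label zero and those with source $*$, since they affect
neither $B_0$ nor the $\Theta_i$. Fix $i$, and let $L$ be the matrix, indexed by
the nodes of $\mG^i$, whose columns sum to zero and whose entry $(j,l)$, for
$j\ne l$, is the total label of the edges from $l$ to $j$. Let $H$ be the space
of vectors with sum zero. By \eqref{eq:crn}, $B_0$ is block diagonal, and its
$i$-th block represents $L|_H$. The coordinates on $H$ are obtained by omitting
the eliminated node if $i\ge1$, and the node $*$, whose column in $L$ is zero,
if $i=0$.

(2)$\Rightarrow$(3). Choose a node $j$ that all nodes of $\mG^i$ can reach, and
$\mu$ with $L+\mu I\ge0$ entrywise. The matrix
$\exp L=\exp(-\mu)\sum_m(L+\mu I)^m/m!$ is non-negative with column sums $1$,
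and all entries in its row $j$ are at least some $\delta>0$. Subtracting
$\delta$ from this row does not change the action on $H$, and leaves a
non-negative matrix with column sums $1-\delta$. Hence $\exp L$ is a strict
contraction of $H$ in the $1$-norm, and $L|_H$ is Hurwitz.

(3)$\Rightarrow$(1) is clear.

(1)$\Rightarrow$(2). Call a non-empty set of nodes of $\mG^i$ \emph{closed} if
no edge leaves it. The space of vectors supported in a closed set is mapped by
$L$ into its proper subspace of vectors with sum zero, so it contains a non-zero
element of $\ker L$. Two disjoint closed sets would thus give $\dim\ker L\ge2$
and $\ker L\cap H\ne0$, contrary to (1). Now take a minimal closed set, namely
$\{*\}$ if $i=0$, and a node $j$ in it. By minimality, all its nodes reach $j$.
The nodes that do not reach $j$, if there were any, would form a closed set
disjoint from it. Hence $\theta_j>0$.
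\end{proof}

\subsection{Graphical conditions}

Let $\Omega$ be the open set where $B_0$ is invertible and all $\Theta_i$ are
positive. By Lemma~\ref{lem:trees}, it contains every $x\ge0$ at which $B_0$ is
invertible.

For a simple directed cycle $\sigma$ in $\mG^i$ (possibly a loop), let
$\Gamma(\sigma)$ be the set of subgraphs in which every node of $\mG^i$ has
exactly one outgoing edge and $\sigma$ is the only cycle. Put
\[
c_\sigma=\sum_{\gamma\in\Gamma(\sigma)}\ell(\gamma),\qquad
\zeta_\sigma=\sum_{e\in\sigma}\xi_e .
\]
The next identity is due to S\'aez, Wiuf and Feliu \cite{swf}. A loop $e$ at $*$
has $c_\sigma=\ell_e\Theta_0$, so it contributes the term $\ell_e\xi_e$, which
is listed separately in \cite{flww}.

\begin{lemma}\label{lem:cycles}
On $\Omega$ one has
\[
a_0-A_0B_0^{-1}b_0=\sum_{i=0}^d\frac{\widehat\alpha_i}{\Theta_i}
\sum_{\sigma\subseteq\mG^i}c_\sigma\zeta_\sigma .
\]
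\end{lemma}

\begin{proof}
Adding an edge $e$ to a spanning tree rooted at $s(e)$ creates exactly one
cycle, and this cycle contains $e$. Deleting $e$ reverses the operation. Hence
$\ell_e\theta_{s(e)}=\sum_{\sigma\ni e}c_\sigma$. Set
$z_j=\widehat\alpha_i\theta_j/\Theta_i$ for $j\in\mG^i$. This is consistent with
$z_*=1$ and with the conserved sums, and an edge $e$ of $\mG^i$ then has the
rate $(\widehat\alpha_i/\Theta_i)\sum_{\sigma\ni e}c_\sigma$. A cycle enters
each node as often as it leaves it, so $\dot z=0$ in \eqref{eq:crn}. Thus we
have found the unique solution of $b_0+B_0z=0$, and inserting the rates into the
equation for $\dot x$ gives the formula.
\end{proof}

\begin{theorem}\label{thm:network}
Let $\Sigma$ be the set of cycles with $\zeta_\sigma\ne0$ and
$\Gamma(\sigma)\ne\emptyset$.
\begin{enumerate}[(a)]
\item Blanket condition (i) holds near a point $x\ge0$ if and only if every
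$\mG^i$ has a spanning tree with positive label at $x$, rooted at $*$ when
$i=0$.
\item Blanket condition (ii) holds if $\widehat\alpha_ic_\sigma=0$ on $\Omega$
for all $i$ and all $\sigma\in\Sigma$ in $\mG^i$. This is necessary if the
vectors $\zeta_\sigma$, $\sigma\in\Sigma$, are linearly independent, and it is
satisfied whenever all the products $\widehat\alpha_i\ell(\sigma)$ vanish.
\item If both conditions hold and $w$ is constant, then at every $x\ge0$ in
$\Omega$ the matrix $\Delta=B_0$ is Hurwitz, and a Tikhonov-Fenichel reduction
exists and agrees with the QSS reduction.
\item Let $\ell_e=\kappa_e\phi_e$, where $\phi_e$ may depend on $x$ and on
further parameters and is positive on $\R^n_{>0}$, as for mass-action kinetics.
Suppose that every $\mG^i$ has a spanning tree, rooted at $*$ when $i=0$. Choose
\[
\widehat\alpha_1=\dots=\widehat\alpha_d=0,\qquad
\widehat\kappa_e=0\ \text{ if }s(e)=*,\qquad
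\widehat\kappa_e>0\ \text{ otherwise.}
\]
Then $\Omega$ contains every $x\ge0$ at which the $\phi_e$ are positive, both
blanket conditions hold, and $w=0$. In particular (c) applies.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (a) is Lemma~\ref{lem:trees}. Part (b) follows from
Lemma~\ref{lem:cycles}, since $\ell(\sigma)$ is a factor of $c_\sigma$. In (c)
we have $Dw=0$, so Lemma~\ref{lem:trees} and Theorem~\ref{thm:main} apply. In
(d), the trees counted in the $\Theta_i$ have no edge with source $*$, so their
labels are positive wherever the $\phi_e$ are. The point $z=0$ has the
prescribed conserved sums, and all rates vanish there. Hence $a_0=0$ and
$b_0=0$.
\end{proof}

\section{Example: the Michaelis-Menten mechanism}

Take $E+S\rightleftharpoons C\to E+P$ with mass-action constants
$\kappa_1,\kappa_2,\kappa_3$ and non-interacting species $E,C$. Let
$x=(x_S,x_P)$, $z=x_C$ and $\alpha=x_E+x_C$. Here
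$\Theta_1=\widehat\kappa_1x_S+\widehat\kappa_2+\widehat\kappa_3$, and the only
cycle in $\Sigma$ has label $\widehat\kappa_1\widehat\kappa_3x_S$. So, given
(i), condition (ii) holds exactly when
$\widehat\alpha\,\widehat\kappa_1\widehat\kappa_3=0$. If $\widehat\alpha=0$ or
$\widehat\kappa_1=0$, then $w=0$ and the reductions agree.

Now let $\kappa_3=\eps\kappa_3^*$, keep the other parameters fixed and positive,
and put $K=\kappa_2/\kappa_1$. Then
\[
w=-\frac{\alpha x_S}{K+x_S},\qquad
q=\kappa_3^*w\begin{pmatrix}1\\-1\end{pmatrix},\qquad
J=\begin{pmatrix}\beta&0\\0&1\end{pmatrix},\qquad
\beta=1+\frac{\alpha K}{(K+x_S)^2},
\]
and $\Delta=-\kappa_1(K+x_S)\beta<0$ for $x_S\ge0$. Equation \eqref{eq:Jq} gives
the known reduction $dx_S/d\tau=\kappa_3^*w/\beta$; compare \cite{lsw}. The QSS
method overestimates the rate of substrate depletion by the factor $\beta$.

\section*{Appendix: Convergence of solutions}

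The estimate \eqref{eq:lyap} also yields the conclusion of Tikhonov's theorem
for \eqref{eq:sys}. The last sentence below is the final assertion of
\cite[Proposition~5(b)]{flww}.

\begin{proposition}
Assume the blanket conditions, and let $\Delta(x_0)$ be Hurwitz. There are a
neighborhood $N$ of $(x_0,-w(x_0))$ and constants $T,C,c>0$ such that, for small
$\eps>0$, every solution of \eqref{eq:sys} starting in $N$ satisfies
\[
|x(t)-\bar x(\eps t)|+|z(t)+w(\bar x(\eps t))|\le C(\eps+e^{-ct}),
\qquad 0\le t\le T/\eps .
\]
Here $\bar x$ solves $d\bar x/d\tau=f(\bar x)$ with
$\bar x(0)=\Psi(x(0),u(0))$. If $f=q$ near $x_0$, then $\bar x$ may be replaced
by the solution of the full QSS equation, in slow time, with the same initial
value.
\end{proposition}

\begin{proof}
In the coordinates $(y,u)$ from the proof of Theorem~\ref{thm:main}(a), the
system is
\[
\dot y=\eps g(y,u,\eps),\qquad \dot u=\Delta(x)u+\eps m(y,u,\eps)
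\]
with $m$ continuous. Since $y=x$ on $Y$, we have $g(y,0,0)=f(y)$. Choose
$\rho>0$ so small that the box $|y-x_0|\le3\rho$, $|u|\le3\rho$ lies in the
chart and the first inequality in \eqref{eq:lyap} holds on it. For small $\eps$,
let $\Lambda>0$ bound $|g|$, $|m|$ and the Lipschitz constant of $g$ in
$(y,u,\eps)$ on the box. As long as a solution is in the box,
\[
|y(t)-y(0)|\le\Lambda\eps t,\qquad |u(t)|\le e^{-ct}|u(0)|+\Lambda\eps/c .
\]
Take $N=\{|y-x_0|<\rho,\ |u|<\rho\}$, $T=\rho/\Lambda$ and
$\eps\le c\rho/\Lambda$. Solutions starting in $N$ then remain in the box for
$t\le T/\eps$, and likewise $|\bar x(\tau)-x_0|<2\rho$ for $\tau\le T$. The
integral of $|u|+\eps$ over $[0,T/\eps]$ is bounded independently of $\eps$.
Hence $\delta(t)=|y(t)-\bar x(\eps t)|$ satisfies
\[
\delta(t)\le\Lambda\eps\int_0^t\big(\delta(s)+|u(s)|+\eps\big)\,ds
\le C_1\eps+\Lambda\eps\int_0^t\delta(s)\,ds
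\]
for some constant $C_1$, and Gronwall's inequality gives
$\delta\le C_1e^{\Lambda T}\eps$. The map $(y,u)\mapsto(x,z)$ is Lipschitz on
the box and sends $(\bar x,0)$ to $(\bar x,-w(\bar x))$, which proves the
estimate.

If $f=q$ near $x_0$, choose $\rho$ so that this holds for $|x-x_0|\le3\rho$. By
Theorem~\ref{thm:main}(b), the QSS equation there is $dx/d\tau=f+O(\eps)$. By
Gronwall's inequality again, its solution stays within $O(\eps)$ of $\bar x$ on
$[0,T]$.
\end{proof}

\end{document}
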